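\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,epigraph,hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\X{\mathcal X}
\def\LL{\mathcal L}
\def\NN{\mathscr N}
\def\Pin{\operatorname{Pin}}
\def\conj{\operatorname{conj}}
\let\a=\alpha
\let\e=\varepsilon
\let\ge\geqslant
\let\le\leqslant

\title[Collisions of singular fibers]{On the invariance of the
Finashin--Kharlamov sums of Welschinger numbers for real conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finashin and Kharlamov proved that certain $\Pin^-$-weighted sums of
Welschinger numbers of a real conic bundle depend only on the number of its
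singular fibers. We give a short proof, which needs neither the deformation
classification of real conic bundles nor a transport of $\Pin^-$-structures
across walls. It also expresses these sums by one explicit formula.
\end{abstract}

\maketitle

\setlength\epigraphwidth{.55\textwidth}
\epigraph{Our life is frittered away by detail. \dots\ Simplify, simplify.}
{H.\,D.~Thoreau 1854, Walden.}

\section{Introduction}

\subsection{Setting and aim}
Let $\pi\colon X\to\P^1$ be a {\it real conic bundle}. This means that $X$ is
a nonsingular projective surface with a real structure $\conj$, that $\pi$ is
equivariant for the standard real structure of $\P^1$, and that each fiber is
a nonsingular rational curve or a union of two $(-1)$-curves, called
{\it lines}, crossing at a {\it node}. We write $K$ for the canonical class,
$C$ for the class of a fiber, and $s=8-K^2$ for the number of singular fibers.

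The Welschinger numbers of $X$ depend on the real structure. In \cite{FK},
S.~Finashin and V.~Kharlamov found signed sums of them which do not. The aim
of this paper is to give a simpler proof of that result.

\subsection{The signed count}\label{count}
Put $H_2^-(X)=\ker(1+\conj_*)\subset H_2(X)$, and let $\LL^{m,n}$ be the set
of $\a\in H_2(X)$ with $-K\a=m$ and $C\a=n$. For
$\a\in\LL^{m,n}\cap H_2^-(X)$, the {\it Welschinger number} $W_X(\a)$ counts,
for a generic real almost complex structure, the real rational curves of class
$\a$ through a $\conj$-invariant set of $m-1$ points, at most one of which is
real. A curve with $r$ solitary real nodes has weight $(-1)^r$, and
$W_X(\a)=0$ if $m\le0$. These numbers are invariant under real deformations
\cite{W} and do not depend on the component of $X_\R$ containing the real
point \cite[Theorem 1.3]{Br2}.

It is classical that $X$ embeds into a real $\P^2$-bundle as a family of
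conics (see \cite{Be}). So, if $t$ is a real affine coordinate on $\P^1$ for
which $\infty$ is a regular value, then $X\smallsetminus\pi^{-1}(\infty)$ is
given in $\C\times\P^2$ by an equation
\begin{equation}\label{F}
F(t,v)=v^TA(t)v=0,\qquad v=(x,y,z),
\end{equation}
where $A(t)$ is a symmetric matrix of real polynomials. We call a
$\Pin^-$-structure $\theta$ on $X_\R$ {\it inherited} if, for some such
equation, its restriction over $\R$ is induced by a $\Pin^-$-structure on
$\R\times\P^2_\R$ and the coorientation of $X_\R$ pointing to $F>0$. All the
inherited structures of \cite[\S\S3.3, 3.4]{FK} have this property; for odd
$s$, place the fiber distinguished there at infinity.

Let $q\colon H_1(X_\R;\Z/2)\to\Z/4$ be the quadratic function of $\theta$.
For odd $s$ we always require $\theta$ to be {\it monic}, that is,
$q(w_1^*)=1$, where $w_1^*$ is dual to $w_1(X_\R)$. Put
$\hat q=q\circ\Upsilon$, where
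$\Upsilon\colon H_2^-(X)\to H_1(X_\R;\Z/2)$ is the Viro homomorphism (see
\cite[\S2.1]{FK1}). The latter preserves intersection numbers modulo $2$,
sends a nonsingular real curve to its real locus, and sends $K$ to $w_1^*$.
The sums in question are
\begin{equation}\label{N}
\NN_{m,n}(X,\theta)=\sum_{\a\in\LL^{m,n}\cap H_2^-(X)}
i^{\hat q(\a)-m^2}(-1)^{g(\a)}W_X(\a),
\end{equation}
where $g(\a)=\frac12(\a^2-m)+1$ is the arithmetic genus. Only finitely many
terms are nonzero, since $W_X(\a)\ne0$ implies $g(\a)\ge0$ and the lattice
$\langle K,C\rangle^\perp$ is negative definite.

\subsection{Main results}
We prove the main theorem of \cite{FK}, which is Theorem 1.3.1 there as well.

\begin{theorem}[Finashin--Kharlamov]\label{main}
Let $X$ be a real conic bundle with $s\ge2$ singular fibers and
$X_\R\ne\varnothing$, and let $\theta$ be an inherited $\Pin^-$-structure,
monic if $s$ is odd. Then $\NN_{m,n}(X,\theta)$ depends only on $m$, $n$ and
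$s$. It is zero unless $n\in2\Z_{\ge0}$. If $s$ is even, it is also zero
unless $m\in2\Z_{>0}$.
\end{theorem}

The proof computes the common value. Let $M$ be the conic bundle obtained by
blowing up $\P^1\times\P^1$, with its standard real structure, at $s$ real
points in distinct fibers. A basis of $H_2(M)=H_2^-(M)$ is formed by the
classes $B,C$ of the two rulings and the exceptional classes $E_1,\dots,E_s$,
and $K=-2B-2C+\sum E_j$.

\begin{theorem}\label{formula}
Under the same assumptions,
\[
\NN_{m,n}(X,\theta)=(-1)^{\binom m2+1}\sum(-1)^{a_1+a_3+a_5+\cdots}\,
W_M(nB+aC-a_1E_1-\dots-a_sE_s),
\]
where the sum is over all integers $a,a_1,\dots,a_s$ with $2n+2a-\sum a_j=m$.
\end{theorem}

\subsection{The relation to earlier work}
The only other proof of Theorem \ref{main} known to us is the original one.
It starts from the deformation classification of Degtyarev and Kharlamov
\cite{DK} and realizes every deformation class, by explicit equations, in one
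linear system \cite[\S\S2.2--2.7]{FK}. The members of this system are joined
by Lefschetz pencils \cite[\S2.9]{FK}, and the $\Pin^-$-structures are carried
across each wall, separately for even and odd $s$ \cite[\S4.1]{FK}.

None of these steps occurs below. We make all the lines real by one local
move, in which two singular fibers collide. We use $\theta$ only on the
initial surface, to produce a character of $H_2(X)$, and this character stays
fixed while the real structure changes.

Apart from the invariance of Welschinger numbers, the one substantial result
that we import is E.~Brugall\'e's general surgery formula (Theorem
\ref{surgery}). The original proof needs it too: the push-forward formula of
\cite[\S4.2]{FK} and \cite[Proposition 3.1.1]{FK1} is its version with
$\Pin^-$-signs. Our summation in Section \ref{summation} is modeled on that
push-forward. The idea of reducing, by repeated surgeries, to a blowup at real
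points is due to Brugall\'e (see \cite{Br1} and \cite[Theorem 1.8]{Br2}), who
obtains the surgeries from the classification. The alternation of signs in
Lemma \ref{signs} is observed in the concluding remarks of \cite{FK}
(Corollary 8.5.2); we prove it directly. No result of \cite{FK} is assumed.

\subsection{Plan of the paper}
In Section \ref{bundles} we express $W_X$ through $W_M$. In Section \ref{pin}
we turn $\theta$ into a character. Section \ref{proofs} combines the two, and
Section \ref{remarks} contains a comment on the hypotheses and two examples.

\subsection{Conventions}
All conic bundles below are real, with $s\ge2$ and nonempty real locus. Curves
and their classes are denoted by the same letters, and $\bar\a=-\conj_*\a$.
An isometry between the lattices $H_2$ of two conic bundles is called
{\it admissible} if it preserves $K$ and $C$.

\section{Conic bundles and their Welschinger numbers}\label{bundles}

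\subsection{Singular fibers}\label{fibers}
A real singular fiber is {\it hyperbolic} if its lines are real, and
{\it elliptic} if they are conjugate. The nodes of these fibers are,
respectively, the saddles and the extrema of the Morse map
$X_\R\to\P^1_\R$. Hence $\chi(X_\R)$ is the number of elliptic fibers minus
the number of hyperbolic ones.

A {\it gap} is the closure of a component of
$\P^1_\R\smallsetminus\pi(X_\R)$. The two fibers over the ends of a gap are
elliptic, and each elliptic fiber lies over an end of exactly one gap. Two
singular fibers are called {\it twins} if they lie over the ends of a gap or
over two conjugate imaginary points. Thus the singular fibers which are not
hyperbolic are partitioned into pairs of twins.

\begin{lemma}\label{lattice}
The classes $\a\in C^\perp$ with $\a^2=K\a=-1$ are the lines. Every class
$e\in C^\perp$ with $e^2=-2$ and $Ke=0$ is a difference of two lines from
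distinct fibers.
\end{lemma}

\begin{proof}
Choose a line $L_j$ in each singular fiber; the other line is $C-L_j$. The
classes $C,L_1,\dots,L_s$ form a basis of $C^\perp$, and for
$\a=aC+\sum a_jL_j$ we have $\a^2=-\sum a_j^2$ and $-K\a=2a+\sum a_j$. The
solutions are $L_j$ and $C-L_j$ in the first case, and $L_j-L_l$ and
$\pm(C-L_j-L_l)$ with $j\ne l$ in the second.
\end{proof}

In particular, an admissible isometry induces a bijection of singular fibers.

\subsection{The case of hyperbolic fibers only}
The next lemma is the real form of the well-known fact that the monodromy
group of conic bundles is the Weyl group of type $D_s$.

\begin{lemma}\label{split}
Suppose that all singular fibers of $X$ are hyperbolic. Then
$H_2^-(X)=H_2(X)$, admissible isometries $\phi\colon H_2(M)\to H_2(X)$ exist,
and each of them satisfies $W_X\circ\phi=W_M$. In particular, $W_M$ is
invariant under the admissible automorphisms of $H_2(M)$.
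\end{lemma}

\begin{proof}
Order the singular fibers, choose a line $L_j$ in each, and contract these
lines. The result is a real $\P^1$-bundle over $\P^1$ having real points,
hence the surface $\P(\O\oplus\O(d))$ with its standard real structure.
Replacing $L_1$ by $C-L_1$ changes $d$ by $\pm1$, so for some choices $d$ is
even.

For even $d$, this ruled surface deforms over $\R$ to $\P^1\times\P^1$, as one
sees by scaling the class of a real extension
$0\to\O(-\frac d2)\to\O^2\to\O(\frac d2)\to0$. Moreover, the space of
$s$-tuples of distinct points of the torus $\P^1_\R\times\P^1_\R$ is
connected. So there is a real deformation from $M$ to $X$ taking $K,C,E_j$ to
$K,C,L_j$. It induces an admissible isometry which respects $\conj_*$ and the
Welschinger numbers.

Every admissible $\phi$ arises in this way. Indeed, by Lemma \ref{lattice} we
can take $L_j=\phi(E_j)$. Then $d$ is even, because the orthogonal complement
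of the $L_j$ is the even lattice $\phi\langle B,C\rangle$, and $\phi$ is
determined by its values on $K,C,E_j$.
\end{proof}

\subsection{Wall-crossing}
A {\it real Morse--Lefschetz family} is a real projective map
$\lambda\colon\X\to D$ from a nonsingular complex $3$-fold onto a disc
centered at $0\in\C$, with a single critical point, which is nondegenerate and
lies over $0$. Consider its fibers $X=X(\lambda_0)$ and $X'=X(-\lambda_0)$ for
a real $\lambda_0\ne0$. Transport along a half-circle identifies $H_2(X)$ with
$H_2(X')$, preserving $K$ and the intersection form. The vanishing class $e$
satisfies $e^2=-2$ and $Ke=0$.

\begin{theorem}[Brugall\'e]\label{surgery}
Suppose that the Hessian of $\lambda|_{\X_\R}$ at the critical point is
indefinite and that $\chi(X_\R)=\chi(X'_\R)+2$. Then $e\in H_2^-(X')$,
$H_2^-(X)=H_2^-(X')\cap e^\perp$, and
\[
W_X(\a)=\sum_{k\in\Z}(-1)^kW_{X'}(\a+ke)\qquad\text{for all }\a\in H_2^-(X).
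\]
\end{theorem}

Here $X$ and $X'$ differ by a surgery along a real Lagrangian sphere of class
$e$; for this and for the homological statements, see \cite[\S2.2]{Br1}. The
formula is \cite[Theorem 2.1]{Br2}. The assumption on the Hessian ensures that
both real loci are nonempty and that the sphere is not a component of $X_\R$,
so that the cited theorem applies for any position of the real point.

\subsection{Collision of twin fibers}

\begin{lemma}\label{collision}
Given two twin fibers of $X$, there is a family as in Theorem \ref{surgery} in
which $X'$ is a conic bundle, the identification $H_2(X)=H_2(X')$ is
admissible, and:
\begin{enumerate}
\item the given twins become imaginary twins if they were elliptic, and two
hyperbolic fibers if they were imaginary;
\item the bundle is unchanged outside a disc in $\P^1$ which contains no other
critical values;
\item $e$ is a difference of two lines, one from each of the given twins.
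\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_1,t_2$ be the two critical values. Write $X$ in the form \eqref{F},
with $\infty$ outside the gap if the twins are elliptic. Choose a regular
value $t_0\in\R$ whose conic has real points, and a real line in $\P^2$ which
cuts this conic in two distinct real points and misses the nodes of the twins.
We may assume that it is the line $z=0$.

The binary form $Q_t(x,y)=F(t,x,y,0)$ is nondegenerate at $t_0,t_1,t_2$, hence
for all but finitely many $t$, and it is indefinite at $t_0$. We join $t_1$ to
$t_2$ by a conjugation invariant simple arc which contains no other critical
values and along which $Q_t$ is nondegenerate. For imaginary twins we take
such an arc crossing $\R$ at $t_0$. For elliptic twins we take the gap: the
two nodes are the only real points over it, so $Q_t$ is definite there.

Let $U$ be a thin, conjugation invariant, simply connected neighborhood of the
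arc. Completing the square over $U$, we bring the equation of $X$ to the form
$Q_t(x,y)=h(t)z^2$. The zeros of $h$ are $t_1,t_2$, and they are simple since
$X$ is nonsingular. Take a conformal map $\tau$ of $U$ onto the unit disc
which commutes with conjugation and sends the hyperbolic midpoint of $t_1,t_2$
to $0$. Then $\tau(t_1)=-\tau(t_2)$, and $\lambda_0=\tau(t_1)^2$ is positive
for elliptic twins and negative for imaginary ones. We use $\tau$ as a
coordinate and divide $Q$ by the nowhere vanishing function
$h/(\tau^2-\lambda_0)$. Then $\pi^{-1}(U)$ becomes the member
$\lambda=\lambda_0$ of the family
\begin{equation}\label{family}
Q_\tau(x,y)=(\tau^2-\lambda)z^2,\qquad \lambda\in D=\{|\lambda|<\rho\},
\end{equation}
where $|\lambda_0|<\rho<1$.

Over the annulus $\rho<|\tau|^2<1$, multiplication of $z$ by
$\sqrt{1-\lambda/\tau^2}\big/\sqrt{1-\lambda_0/\tau^2}$ (principal branches)
identifies each member of \eqref{family} with $X$. Gluing by this map to the
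part of $X$ outside $\{|\tau|^2\le\rho\}$, we obtain a real family of conics
$\X\to\P^1\times D$ with $X(\lambda_0)=X$. Since $Q_\tau$ is nondegenerate,
the conics \eqref{family} are nonsingular along $z=0$. In the chart $z=1$, the
$3$-fold $\X$ is the graph of the function $\lambda=\tau^2-Q_\tau(x,y)$. Its
only critical point is $\tau=x=y=0$, with the nondegenerate quadratic part
$\tau^2-Q_0(x,y)$. Also, $-K_\X$ is ample on each conic, so $\X\to D$ is
projective after a slight decrease of $\rho$. Thus we have a real
Morse--Lefschetz family, which preserves $C$ and satisfies (2).

The singular fibers of $X'$ over $U$ lie over $\tau=\pm\sqrt{-\lambda_0}$. For
elliptic twins these points are imaginary, and $Q_0$ is positive definite,
because the fiber $Q_0=-\lambda_0z^2$ of $X$ has no real points. For imaginary
twins these points are real, and $Q_\tau$ is indefinite for all real $\tau$,
so the new fibers are hyperbolic. This proves (1). In both cases
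$\tau^2-Q_0$ is indefinite, and $\chi(X_\R)=\chi(X'_\R)+2$ by Section
\ref{fibers}. Finally, the vanishing sphere lies over $U$, so $e$ is
orthogonal to $C$ and to the lines of all other fibers. Now (3) follows from
Lemma \ref{lattice}.
\end{proof}

\subsection{Reduction to $M$}

\begin{proposition}\label{reduction}
Number the singular fibers of $X$ in any way. There are an admissible
identification $H_2(X)=H_2(M)$, under which $E_j$ is a line of the $j$-th
fiber, and pairwise orthogonal classes $e_1,\dots,e_p$, each a difference of
lines from two twin fibers of $X$, such that
$H_2^-(X)=\langle e_1,\dots,e_p\rangle^\perp$ and
\begin{equation}\label{WXM}
W_X(\a)=\sum_{k\in\Z^p}(-1)^{k_1+\dots+k_p}\,W_M(\a+k_1e_1+\dots+k_pe_p)
\end{equation}
for all $\a\in H_2^-(X)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{collision} once to each pair of imaginary twins and twice to
each pair of elliptic twins. We get conic bundles $X=X_0,X_1,\dots,X_p$ and
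vanishing classes $e_1,\dots,e_p$, and all singular fibers of $X_p$ are
hyperbolic. By Theorem \ref{surgery}, $e_l\in H_2^-(X_l)$ and
$H_2^-(X_{l-1})=H_2^-(X_l)\cap e_l^\perp$. Hence each $e_l$ is orthogonal to
the subsequent ones, and
$H_2^-(X)=H_2^-(X_p)\cap\langle e_1,\dots,e_p\rangle^\perp$. The surgery
formula, applied $p$ times, gives \eqref{WXM} with $X_p$ in place of $M$. It
remains to use Lemma \ref{split}. The required numbering is achieved by a
permutation of the $E_j$, which is admissible.
\end{proof}

\section{Inherited $\Pin^-$-structures as characters}\label{pin}

\subsection{Signs of hyperbolic fibers}

\begin{lemma}\label{signs}
Let $\theta$ be as in Theorem \ref{main}. Then $\hat q(C)=0$, and $\hat q$
takes the same value $\pm1$ on the two lines of each hyperbolic fiber. The sum
$\sigma\in\Z$ of these signs, one for each hyperbolic fiber, is $0$ for even
$s$ and $1$ for odd $s$. Moreover, $\hat q(K)=\sigma\bmod4$.
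\end{lemma}

\begin{proof}
In $V=\R\times\P^2_\R$, the real locus is the zero set of $f=F/|v|^2$,
cooriented by $df$. We compare it with the planes $\{t\}\times\P^2_\R$,
cooriented by $dt$. Their quadratic functions vanish on ovals and take on
lines a value $\eta=\pm1$ independent of $t$.

The value of a quadratic function on an embedded circle $\gamma$ in a surface
$\Sigma$ is determined by the $\Pin^-$-bundle $T\Sigma|_\gamma$ and its
subbundle $T\gamma$ \cite[\S3]{KT}. So two cooriented surfaces in $V$
containing $\gamma$ give it the same value if their coorienting forms are
homotopic through nowhere vanishing conormal fields of $\gamma$. Reversing a
coorientation replaces $q$ by $-q$ \cite[Lemma 1.10]{KT}.

Along the oval of a nonsingular fiber, $df$ and $dt$ are linearly independent,
so the linear homotopy between them never vanishes. Hence $\hat q(C)=0$. Along
a line $L$ of a hyperbolic fiber they are independent except at the node,
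where $df=(\partial_tf)\,dt\ne0$. If $\e$ is the sign of $\partial_tf$ at the
node, the linear homotopy from $df$ to $\e\,dt$ never vanishes. Hence
$\hat q(L)=\e\eta$ for both lines of the fiber.

Let $\mu(t)$ be the middle eigenvalue of $A(t)$, a continuous function on
$\R$. As $A(t)$ has rank at least $2$, the zeros of $\mu$ correspond exactly
to the hyperbolic fibers. At such a zero the eigenvalue is simple and its unit
eigenvector $v$ is the node, so $\mu'=v^TA'v=\partial_tf$ has sign $\e$.
Therefore the signs $\e$ alternate along $\R$. The number of hyperbolic fibers
has the parity of $s$, so $\sigma=0$ for even $s$ and $\sigma=\pm1$ for odd
$s$.

Contract one line $L_j$ in each hyperbolic fiber. The real locus becomes a
union of spheres or a circle bundle over $\P^1_\R$, and so is orientable
outside one fiber. Thus $w_1^*$ is represented by the disjoint circles
$L_{j\R}$, possibly together with the oval of a nonsingular fiber. It follows
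that $\hat q(K)=q(w_1^*)=\sigma\bmod4$. For odd $s$, the monic condition now
gives $\sigma=1$.
\end{proof}

\subsection{The character}
Since $\hat q(\a+\beta)=\hat q(\a)+\hat q(\beta)+2\a\beta$, the formula
$\psi(\a)=i^{\hat q(\a)-\a^2}$ defines a homomorphism
$\psi\colon H_2^-(X)\to\C^*$. Substituting $(-1)^{g(\a)}=i^{m-2-\a^2}$ into
\eqref{N}, we get
\begin{equation}\label{Npsi}
\NN_{m,n}(X,\theta)=(-1)^{\binom m2+1}
\sum_{\a\in\LL^{m,n}\cap H_2^-(X)}\psi(\a)W_X(\a).
\end{equation}

\begin{proposition}\label{character}
One can number the singular fibers, giving consecutive numbers to twins, and
extend $\psi$ to a homomorphism $H_2(X)\to\C^*$, so that $\psi=(-1)^j$ on both
lines of the $j$-th fiber and
\[
\psi(C)=1,\qquad \psi(K)=\prod_{j=1}^s(-1)^j.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{signs}, $\psi(C)=1$ and
$\psi(K)=i^{\sigma+s-8}=(-1)^{\lceil s/2\rceil}$, as required. Because
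$\psi(C)=1$, it suffices to obtain the value $(-1)^j$ on one line $L_j$ of
each fiber.

Give the pairs of twins the numbers $(1,2),\dots,(2r-1,2r)$. A real line has
$\psi=-1$ if $\hat q=1$, and $\psi=1$ if $\hat q=-1$. So the value of $\sigma$
allows us to give the hyperbolic fibers the numbers $2r+1,\dots,s$ in such a
way that $\psi(L_j)=(-1)^j$.

For imaginary twins choose $L_{2l}=\bar L_{2l-1}$. Let $J$ consist of the
numbers of all elliptic fibers and the odd numbers of imaginary ones. The
classes $L_j-\bar L_j$, $j\in J$, are pairwise orthogonal and have negative
squares, so the $L_j$, $j\in J$, are linearly independent modulo $H_2^-(X)$.
We may therefore prescribe $\psi(L_j)=(-1)^j$ for $j\in J$, and then extend
$\psi$ to $H_2(X)$, since $\C^*$ is divisible. For imaginary twins, the real
curve $L_{2l-1}\cup L_{2l}$ has square $-2$ and no real points. Hence
$\psi(L_{2l-1}+L_{2l})=-1$, and $\psi(L_{2l})=1$.
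\end{proof}

\section{Proof of main results}\label{proofs}

\subsection{Passing to a sum over $H_2(M)$}\label{summation}
Take the numbering and the character $\psi$ of Proposition \ref{character},
and apply Proposition \ref{reduction} with this numbering. Twins have
consecutive numbers, so $\psi(e_l)=-1$ for all $l$. We claim that
\begin{equation}\label{sum}
\sum_{\a\in\LL^{m,n}\cap H_2^-(X)}\psi(\a)W_X(\a)
=\sum_{\beta\in\LL^{m,n}}\psi(\beta)W_M(\beta).
\end{equation}

A class $\beta\in\LL^{m,n}$ has the form $\a+\sum k_le_l$ with
$\a\in\LL^{m,n}\cap H_2^-(X)$ if and only if all the numbers $\beta e_l$ are
even, and then $k_l=-\frac12\beta e_l$. By \eqref{WXM}, the terms with such
$\beta$ add up to the left-hand side of \eqref{sum}.

To any other $\beta$ assign its reflection $\beta+(\beta e_l)e_l$, where $l$
is the first index with $\beta e_l$ odd. This is an involution, since the
$e_l$ are pairwise orthogonal. It preserves $W_M$ by Lemma \ref{split} and
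changes the sign of $\psi$. So the remaining terms cancel, and \eqref{sum}
follows.

\subsection{Proof of Theorems \ref{main} and \ref{formula}}
We have $\psi(C)=1$, $\psi(E_j)=(-1)^j$ and $\psi(K)=\prod\psi(E_j)$. Since
$K=-2B-2C+\sum E_j$, this forces $\psi(B)=\pm1$. Denote the two possible
characters by $\psi_\pm$, according to the value on $B$, and put
\[
S_\pm=\sum_{\beta\in\LL^{m,n}}\psi_\pm(\beta)W_M(\beta).
\]
The product of the reflections in $E_1-E_2$ and $C-E_1-E_2$ is admissible. It
acts by
\[
E_1\mapsto C-E_1,\qquad E_2\mapsto C-E_2,\qquad B\mapsto B+C-E_1-E_2
\]
and fixes the other basis vectors, so it exchanges $\psi_+$ and $\psi_-$. By
Lemma \ref{split}, $S_+=S_-$. Together with \eqref{Npsi} and \eqref{sum}, this
gives
\[
\NN_{m,n}(X,\theta)=(-1)^{\binom m2+1}S_+,
\]
which depends only on $m$, $n$ and $s$. The classes in $\LL^{m,n}$ are
$\beta=nB+aC-\sum a_jE_j$ with $2n+2a-\sum a_j=m$, and
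\[
\psi_\pm(\beta)=(\pm1)^n(-1)^{a_1+a_3+a_5+\cdots}.
\]
Theorem \ref{formula} and the invariance statement of Theorem \ref{main} are
proved.

The last formula also shows that $S_-=(-1)^nS_+$, so $S_+=0$ for odd $n$. If
$s$ is even, the admissible automorphism exchanging $E_{2l-1}$ and $E_{2l}$
for all $l$ multiplies $\psi_+(\beta)$ by $(-1)^{\sum a_j}=(-1)^m$, so $S_+=0$
for odd $m$. For $m\le0$ all the Welschinger numbers are zero. They are zero
for $n<0$ too, because a class with $W_M(\beta)\ne0$ is effective, by Gromov
compactness, and $C$ is nef. \qed

\section{Concluding remarks}\label{remarks}

\subsection{Other $\Pin^-$-structures}
The assumption that $\theta$ is inherited enters only through Lemma
\ref{signs}, and the order of the signs along $\P^1_\R$ plays no role after
that. Hence both theorems hold for every $\Pin^-$-structure on $X_\R$ with
$\hat q(C)=0$ for which the signs of the hyperbolic fibers add up to $0$ or
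$1$.

\subsection{Two examples}
For $(m,n)=(1,0)$ the classes are the $2s$ lines, each with $W_M=1$. Theorem
\ref{formula} gives $\NN_{1,0}=-2\sum_{j=1}^s(-1)^j$, which is $0$ for even
$s$ and $2$ for odd $s$.

For $s=7$ and $(m,n)=(1,2)$, the contributing classes are $-K$, with $W_M=8$,
and the exceptional classes $-K\pm(E_j-E_l)$ and $-K\pm(C-E_j-E_l)$, $j<l$,
with $W_M=1$. Here $\psi_+(K)=1$, so
\[
\NN_{1,2}=-\Bigl(8+4\sum_{j<l}(-1)^{j+l}\Bigr)=-(8-12)=4.
\]
Both results agree with the values found in \cite[\S\S5.1, 6.4]{FK}.

\end{document}
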